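\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\cla}{{\cal A}}
\newcommand{\clh}{{\cal H}}
\newcommand{\clk}{{\cal K}}
\newcommand{\cll}{{\cal L}}
\newcommand{\hta}{\hat{\cla}}
\newcommand{\eps}{\epsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

\begin{document}
\title{Regular and Selfadjoint Extensions of Operators on Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
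\centerline{\bf Abstract}
We give a necessary and sufficient condition for a given semiregular
operator, over any separable $C^*$-algebra, to have a regular extension.
For postliminal algebras of finite topological dimension, the condition
involves only the closure of the set of bounded fibres. We then prove that
a symmetric operator has a regular selfadjoint extension in a larger module
if and only if certain canonical Hilbert space operators, one for each
irreducible representation, are symmetric. Over a liminal algebra of
topological dimension at most one, such an extension exists in the original
module if and only if these operators also have equal deficiency indices.
This analogue of von Neumann's theorem fails over $C(X)$ whenever
$\dim X\geq2$, and it fails without liminality.\\[1ex]
{\bf AMS Subject Classification No.:} 46L08, 47B25, 47C15
\end{quotation}

\section{Introduction}
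Unbounded operators on Hilbert $C^*$-modules are used in KK-theory, following
Baaj \& Julg (\cite{bj}), and in the theory of quantum groups, following
Woronowicz (\cite{wo}). An operator $T$ is {\em semiregular} if its domain is
a dense submodule and $T^*$ is densely defined. It is {\em regular} if it is
also closed and $1+T^*T$ has dense range. Applications need regular
operators, whereas a formula usually provides only a semiregular operator on
some small domain. Taking the closure may not help: Hilsum (\cite{hil}) found
that even a selfadjoint operator can fail to be regular.

Pal (\cite{pal}) asked when a semiregular operator is regular, and when it has
a regular extension. The first question is answered by the local--global
principle of Pierrot (\cite{pi}) and Kaad \& Lesch (\cite{kl}): a closed
semiregular $T$ is regular exactly when the Hilbert space localisations of $T$
and $T^*$ are adjoints of each other. Much less is known about the second.
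Theorem~6.7 in \cite{pal} gives a regular extension of an operator on a
liminal algebra, provided one can find suitable coisometries $u_\pi$ such that
the products $u_\pi z_\pi$, where the $z_\pi$ are the $z$-transforms of the
fibres, come from a single multiplier. That multiplier is the $z$-transform
of the extension, so the problem of its existence remains. In \cite{pal2},
$S^{**}$ is shown to be regular for all $S$ on certain extensions of the compact
operators. For a symmetric operator that is already regular, selfadjoint
extensions are described by the Cayley transform (\cite{la}, chapter~10).

Here we obtain criteria in terms of the given operator $S$ alone.
In section~\ref{s4} we attach to $S^*$ an ideal $I(S^*)$ of the coefficient
algebra, and prove that $S$ has a regular extension if and only if $S^*$ is
regular modulo this ideal (theorem~\ref{main}). Liminality is not assumed.
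For a large class of postliminal algebras, this becomes a gluing condition
like Pal's, but with no coisometries to choose, and imposed only on the
closure of the set where the fibres are bounded (theorem~\ref{fibre}).

Sections~\ref{s5} and~\ref{s6} treat selfadjoint extensions of a symmetric
$S$. The relevant Hilbert space operators turn out to be
$S^\sharp_\pi=((S^*)_\pi)^*$. Over any separable algebra, $S$ has a regular
selfadjoint extension in a larger module if and only if every $S^\sharp_\pi$ is
symmetric (theorem~\ref{naimark}). Over a liminal algebra of topological
dimension at most one, it has one in the original module if and only if every
$S^\sharp_\pi$ is symmetric with equal deficiency indices (theorem~\ref{vn}).
Neither of these criteria asks for any continuity in $\pi$. We also give
examples showing that the hypotheses on the algebra cannot be omitted.

\vspace{1ex}
{\bf Notations}. As in \cite{pal}, $\cla$ is a separable $C^*$-algebra, with
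spectrum $\hta$. Ideals are closed and two-sided. Except in
remark~\ref{nonsep}, Hilbert modules $E,F,H$ are separable, or equivalently
countably generated. We write $\cll(H)$ and $\clk(H)$ for the adjointable and
the compact operators, and $G(T)$ for the graph of $T$. Strong convergence
means pointwise norm convergence. For a closed submodule $G\seq H$, we regard
$\clk(G)$ as the hereditary subalgebra of $\clk(H)$ spanned by the $\kb xy$
with $x,y\in G$. For $\pi\in\hta$, $H_\pi$ is the Hilbert space
$H\otimes_\pi\clh_\pi$, $G_\pi$ is the closed subspace determined by $G$, and
$m_\pi=m\otimes1$ for $m\in\cll(H)$. For an ideal $J$, we abbreviate $H/HJ$ to
$H/J$, and write $G/J$, $y/J$, $m/J$ for the induced closed submodule, vector
and operator. We use Kasparov's stabilisation theorem (\cite{k}),
$X\oplus\ell^2(J)\cong\ell^2(J)$ for a separable Hilbert $J$-module $X$, and
other standard material from \cite{la} and \cite{pe}.
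\vspace{1ex}

We shall pass from fibres to modules through the following known result.

\begin{thm}\label{sw}
Let $G,G'$ be closed submodules of $H$. If $G_\pi\seq G'_\pi$ for all
$\pi\in\hta$, then $G\seq G'$.
\end{thm}

Indeed, closed submodules of $H$ correspond to closed right ideals of
$\clk(H)$, whose irreducible representations are the nonzero maps
$m\mapsto m_\pi$. A closed right ideal is the intersection of the maximal
modular right ideals containing it (\cite{dix}, 2.9.5), and these have the form
$\{m:m_\pi^*\xi=0\}$. See also \cite{pi}.

\section{Fibres of semiregular operators}\label{s2}
Let $T:E\to F$ be semiregular. Its {\em fibre} $T_\pi$ is the closure of
$x\otimes\xi\mapsto Tx\otimes\xi$. Since $(T^*)_\pi\seq(T_\pi)^*$, the
fibre $T_\pi$ is bounded if and only if $(T^*)_\pi$ is. If $T$ is closed and $J$
is an ideal, then $G(T)/J$ is the graph of a closed semiregular operator $T/J$.

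We recall some facts from chapters 9 and 10 of \cite{la}. A closed
semiregular operator $R$ is regular if and only if $G(R)$ is orthogonally
complemented. In that case $R^*$ is regular, $R^{**}=R$, and the projection
onto $G(R)$ is
\begin{equation}\label{proj}
\begin{pmatrix}1-z^*z&(1-z^*z)^{1/2}z^*\\ z(1-z^*z)^{1/2}&zz^*\end{pmatrix},
\end{equation}
where $z=R(1+R^*R)^{-1/2}$ is the $z$-transform. The $z$-transforms of $R^*$
and $R_\pi$ are $z^*$ and $z_\pi$. In particular, {\em $R\mapsto R^*$ is a
bijection from the regular extensions of $S$ onto the regular restrictions of
$S^*$}.

\begin{dfn}
For a semiregular operator $S$ and $\pi\in\hta$, put
$S^\sharp_\pi=((S^*)_\pi)^*$.
\end{dfn}

Every regular extension $R$ of $S$ satisfies
$S_\pi\seq S^\sharp_\pi\seq R_\pi$. Such an extension need not exist.
Let $s$ be the operator $f\mapsto if'$ on $L_2(0,1)$ with boundary conditions
$f(0)=f(1)=0$. Its selfadjoint extensions are the operators $s_\omega$,
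$|\omega|=1$, with boundary condition $f(1)=\omega f(0)$. Put
\[
B(1/n)=s_\omega\chi_{[-n,n]}(s_\omega),\qquad\omega=(-1)^n,
\]
extend $B$ to $(0,1]$ by linear interpolation, and let $B(0)=s$. Then
$t\mapsto B(t)\xi$ is continuous on $[0,1]$ for $\xi\in D(s)$. Let $X$ be a
compact metrisable space with a continuous surjection $\tau:X\to[0,1]$ that
vanishes at exactly one point $x_0$. Define a symmetric operator $S_0$ on
$C(X,L_2(0,1))$, with domain $C(X)\otimes_{\rm alg}D(s)$, by
$(S_0f)(x)=B(\tau(x))f(x)$.

\begin{ppsn}\label{s0}
$S_0$ has no regular extension.
\end{ppsn}
\prf A regular extension $R$ would have $R_x=B(\tau(x))$ for $x\neq x_0$, and
the graph projection of $R_x$ would be strongly continuous in $x$. Choose
$x_n$ with $\tau(x_n)=1/n$, so that $x_n\to x_0$. The graph projections of
$R_{x_n}$ tend to that of $s_1$ along even $n$, and to that of $s_{-1}$ along
odd $n$. This is a contradiction.\qed

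\section{Closed submodules}\label{s3}
Our first tool is a module form of Brown's noncommutative Urysohn lemma
(\cite{br}, section~3). We include a proof of the version we need.

\begin{lmma}\label{ury}
Let $G_1,G_2$ be closed submodules of $H$ such that $(G_1)_\pi^\perp$ is
orthogonal to $(G_2)_\pi^\perp$ for all $\pi\in\hta$. Then there is an
$h\in\cll(H)$ with $0\leq h\leq1$, $hH\seq G_1$ and $(1-h)H\seq G_2$.
\end{lmma}
\prf Let $q_i\in\clk(H)^{**}$ be the unit of $\clk(G_i)^{**}$, and
$p_i=1-q_i$. For a positive contraction $e\in\clk(H)$, the function
$\phi\mapsto\phi(q_1+q_2-e)$ on the quasi-state space is affine and lower
semicontinuous. By hypothesis it is nonnegative at the extreme points, hence
everywhere by Bauer's minimum principle. Thus $q_1+q_2\geq1$, that is,
$p_1p_2=0$.

Fix a strictly positive contraction $k\in\clk(H)$. Starting from $a_0=b_0=0$,
we construct $a_n\in\clk(G_1)_+$ and $b_n\in\clk(G_2)_+$ such that
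$d_n=1-a_n-b_n\geq0$ and $\|d_nk\|\leq2\cdot4^{-n}$. Given $a_n,b_n$, we have
$p_1d_np_2=0$. So the range projection $q$ of $d_n^{1/2}p_2$ annihilates
$d_n^{1/2}p_1$, and
\[
d_n=d_n^{1/2}qd_n^{1/2}+d_n^{1/2}(1-q)d_n^{1/2}
\]
is a sum of positive elements of $\clk(G_1)^{**}$ and $\clk(G_2)^{**}$.
Approximate these $\sigma$-strongly by bounded nets $a_\lambda\in\clk(G_1)_+$
and $b_\lambda\in\clk(G_2)_+$. The elements $(a_\lambda+b_\lambda-d_n)_+$ and
$(a_\lambda+b_\lambda-d_n)k$ lie in $\clk(H)$ and tend weakly to zero. With
$\eps=4^{-n-1}$, suitable convex combinations $a,b$ therefore satisfy
\[
a+b\leq d_n+\eps,\qquad\|(a+b-d_n)k\|\leq\eps.
\]
Take $a_{n+1}=(a_n+a)/(1+\eps)$ and $b_{n+1}=(b_n+b)/(1+\eps)$. Since
$\|ak\|^2\leq2\|k(d_n+\eps)k\|\leq5\cdot4^{-n}$, the sequence $a_nk$ is Cauchy.
Hence $a_n$ converges strongly to some $h$, and $b_n$ to $1-h$.\qed

Now let $G\seq H$ be a closed submodule, and let $\rho\in\cll(H)$ be a positive
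operator such that $\rho H+G^\perp$ is dense in $H$. This condition passes to
quotients. Call a bounded sequence $y_n$ in $G$ {\em null} if $\rho y_n\to0$.
By the density condition, a null sequence satisfies
\begin{equation}\label{null}
\ip{x}{y_n}\to0\quad\mbox{for all }x\in H.
\end{equation}

\begin{lmma}\label{ideal}
The set $P$ of all limits $\lim\ip{y_n}{y_n}$, with $y_n$ null, is the positive
cone of an ideal $I(G,\rho)$ of $\cla$. An element $a\geq0$ lies in $P$ if for
every $\eps>0$ there is a $y\in G$ with $\|\rho y\|<\eps$ and $\ip yy\geq a$.
\end{lmma}
\prf $P$ is closed, is invariant under positive scalars, and satisfies
$g^*Pg\seq P$ for $g\in\cla$. Given null sequences $y_n,y_n'$, we can arrange
$\ip{y_n}{y'_n}\to0$ by passing to a subsequence of $y'_n$. So $P+P\seq P$.
If $0\leq a\leq b$ and $\delta>0$, then $g=(b+\delta)^{-1/2}a^{1/2}$ is a
contraction with $g^*bg=a-\delta g^*g$. This shows that $P$ is hereditary,
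and so is the positive cone of an ideal. Taking $b=\ip yy$ and replacing $y$ by
$yg$ gives the last assertion.\qed

The next construction is in the spirit of the stability criterion of
Hjelmborg \& R\o rdam (\cite{hr}). The point is that $W$ is adjointable as a
map into $H$, although $G$ need not be complemented.

\begin{ppsn}\label{embed}
Let $X$ be a Hilbert $\cla$-module with $\ip XX\seq I(G,\rho)$. There is an
isometry $W\in\cll(X,H)$ such that $WX\seq G$ and $\rho W$ is compact.
\end{ppsn}
\prf By the stabilisation theorem over the unitisation of $\cla$, there are
$x_i\in X$ with $\sum\kb{x_i}{x_i}=1$ strongly. Write $x_i=x_i'a_i$, where
$x'_i\in X$ and $a_i=\ip{x_i}{x_i}^{1/4}$. Let $\{w_j\}$ be dense in $H$. Since
$a_i^2\in P$, (\ref{null}) allows us to choose $y_i\in G$ successively so that,
for $j\leq i$,
\[
\|x_i'\|\,\|x_j'\|\,\|\ip{y_i}{y_j}-\delta_{ij}a_i^2\|\leq8^{-i},\qquad
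\|x_i'\|\bigl(\|\rho y_i\|+\|\ip{y_i}{w_j}\|\bigr)\leq2^{-i}.
\]
Put $V_n=\sum_{i=1}^n\kb{y_i}{x_i'}$. For $0\leq m<n$,
\[
\Bigl\|(V_n-V_m)^*(V_n-V_m)-\sum_{m<i\leq n}\kb{x_i}{x_i}\Bigr\|
\leq\sum_{i>m}(2i-1)8^{-i}.
\]
So $V_n$ is bounded and converges strongly to a map $V:X\to G$. Each sequence
$V_n^*w_j$ converges as well, so $V\in\cll(X,H)$. The case $m=0$ gives
$\|V^*V-1\|<1/2$, and $\rho V_n\to\rho V$ in norm. Take
$W=V(V^*V)^{-1/2}$.\qed

To compute the ideal, we need a little dimension theory. A space is a
{\em $C$-space} if for every sequence of open covers ${\cal U}_n$ there are
families ${\cal V}_n$ of pairwise disjoint open sets, with ${\cal V}_n$
refining ${\cal U}_n$, that together cover the space. Finite dimensional
compact metrisable spaces are $C$-spaces (\cite{ag}).

\begin{dfn}
Let $\cla$ be postliminal. Its {\em topological dimension} {\rm(\cite{bp})} is
the supremum of the covering dimensions of the locally closed compact
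Hausdorff subsets of $\hta$. We call $\cla$ {\em tame} if all these subsets
are $C$-spaces.
\end{dfn}

Thus finite topological dimension implies tameness. Recall that a nonzero
postliminal algebra contains a nonzero abelian hereditary subalgebra
(\cite{pe}, 6.1--6.2). This has the form $C_0(U)$ with $U$ open in the
spectrum, and each $\pi\in U$ maps it onto the multiples of a rank one
projection.

\begin{ppsn}\label{hull}
Let $\Omega$ be the set of $\pi\in\hta$ for which $\rho_\pi$ is bounded below
on $G_\pi$, and let $J=\bigcap_{\pi\in\Omega}\ker\pi$. Then $I(G,\rho)\seq J$,
with equality if $\cla$ is tame.
\end{ppsn}
\prf If $y_n$ is null and $\pi\in\Omega$, then $y_n\otimes\xi\to0$ for all
$\xi\in\clh_\pi$. So $I:=I(G,\rho)\seq J$.

Suppose $\cla$ is tame and $I\neq J$. Choose a nonzero abelian hereditary
subalgebra $C_0(U)$ of $J/I$, and a nonzero $f\in C_0(U)$ with $0\leq f\leq1$
and compact support $Z$. Note that $U\cap\Omega=\emptyset$. The closed span
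$M$ of $(G/I)C_0(U)$ is a Hilbert $C_0(U)$-module with fibres $G_\pi$.
Given $\pi\in U$ and $\delta>0$, there is therefore a $y\in M$ with
$\ip{\rho y}{\rho y}<\delta^2\ip yy$ near $\pi$. Multiplying by a function,
we can arrange that $\|y\|\leq1$, $\|\rho y\|\leq\delta$, and $\ip yy=1$ near
$\pi$.

Fix $\eps>0$. Using compactness of $Z$, and (\ref{null}) in the quotient, choose
successively finite subsets $Y_1,Y_2,\ldots$ of the unit ball of $M$ with the
following properties. The interiors of the sets $\{\ip yy=1\}$, $y\in Y_n$,
form a cover ${\cal U}_n$ of $Z$, and
\[
\|\rho y\|\leq2^{-n}\eps,\quad\|\ip{y'}{y}\|\leq4^{-n}\eps
\qquad(y\in Y_n,\ y'\in Y_m,\ m<n).
\]
Since $Z$ is a $C$-space, it has a finite open cover $\{V_j\}$ such that
$\ip{y_j}{y_j}=1$ on $V_j$ for some $y_j\in Y_{n(j)}$, and the $V_j$ with the
same $n(j)$ are disjoint. Take a subordinate partition of unity $\phi_j$ on
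$Z$, and put $y=\sum y_j(f\phi_j)^{1/2}$. At each point, at most one term is
nonzero for each value of $n(j)$. Hence
\[
\|\rho y\|\leq\eps,\qquad
\|\ip yy-f\|\leq2\eps\sum_n(n-1)4^{-n}<\eps.
\]

Let $a\in\cla_+$ be a fixed lift of $f$, and lift $y$ to $x\in G$. For $e$ far
enough out in a quasicentral approximate identity of $I$, the vector
$x'=x(1-e)^{1/2}$ satisfies
\[
\|\rho x'\|<2\eps,\qquad\|\ip{x'}{x'}+e^{1/2}ae^{1/2}-a\|<2\eps.
\]
Add to $x'$ a late term of a null sequence associated with
$e^{1/2}ae^{1/2}\in P$. By (\ref{null}), we get $x''\in G$ with
$\|\rho x''\|<2\eps$ and $\|\ip{x''}{x''}-a\|<2\eps$. As $\eps$ was arbitrary,
$a\in I$. This contradicts $f\neq0$.\qed

\section{Extensions of semiregular operators}\label{s4}
Let $T:E\to F$ be closed and semiregular. Take $H=E\oplus F$, $G=G(T)$, and
let $\rho$ be the projection onto $E$. Then $\rho H+G^\perp=E\oplus D(T^*)$ is
dense, and we put $I(T)=I(G,\rho)$. Explicitly,
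\[
I(T)_+=\Bigl\{\lim_n\ip{Tx_n}{Tx_n}:\ x_n\in D(T),\ x_n\to0\Bigr\}.
\]

\begin{ppsn}\label{nec}
If $R$ is a regular restriction of $T$, then $R/I(T)=T/I(T)$.
\end{ppsn}
\prf We have $G=G(R)\oplus N$, where $N=G\cap G(R)^\perp$. Let $n\in N$.
Since $D(R)$ is dense, there are $r\in G(R)$ with $\rho(n-r)$ arbitrarily
small, and $\ip{n-r}{n-r}\geq\ip nn$. By lemma~\ref{ideal},
$\ip nn\in I(T)$. So $N/I(T)=0$.\qed

\begin{lmma}\label{room}
Let $J\seq I(T)$ be an ideal. There are projections $Q'\leq Q$ in $\cll(H)$
such that
\[
QH\seq GJ,\quad(Q-Q')H\cong\ell^2(J),\quad
\rho QH\seq\overline{\rho Q'H},\quad J\seq I(Q'H,\rho).
\]
\end{lmma}
\prf Apply proposition~\ref{embed} to a countable direct sum of copies of
$\ell^2(J)$, and let $W_1,W_2,\ldots$ be the restrictions of $W$ to the
summands. As $\rho W$ is compact, we can discard summands so that
$\|\rho W_n\|\leq2^{-n}$. Put $Q=\sum W_nW_n^*$ (strongly). The operator
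$V=\sum2^{-n/2}W_n$ is an adjointable isometry; let $Q'=Q-VV^*$. The first
two assertions are clear. For $x\in\ell^2(J)$, the vectors $Vx-2^{n/2}W_nx$ lie
in $Q'H$, and their images under $\rho$ tend to $\rho Vx$. This gives the
third. The vectors $3^{-1/2}(W_n-\sqrt2\,W_{n+1})x$ form a null sequence in
$Q'H$, each with inner square $\ip xx$. This gives the fourth.\qed

\begin{ppsn}\label{lift}
Let $J\seq I(T)$ be an ideal, and $R_0$ a regular restriction of $T/J$. Then
$T$ has a regular restriction $R$ with $R/J=R_0$ and $J\seq I(R)$.
\end{ppsn}
\prf Take $Q,Q'$ as above, and put
\[
G_1=\{y\in G:Qy=0,\ y/J\in G(R_0)\},\qquad
G_2=\{y\in H:y/J\perp G(R_0)\}.
\]
Since $Q/J=0$, we have $G_1/J=G(R_0)$. Also $GJ\seq G_1+QH$. So the closure of
$\rho(G_1+QH)$ contains $EJ$ and has dense image in $E/J$; it is therefore $E$.

If $\pi(J)\neq0$, then $(G_2)_\pi=H_\pi$. If $\pi(J)=0$, then
$(G_2)_\pi=(G_1)_\pi^\perp$. Lemma~\ref{ury} thus gives a positive
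$h\in\cll(H)$ with range in $G_1$ such that $h/J$ is the projection onto
$G(R_0)$. Add to $h$ a strictly positive element of $\clk(G_1J)$. These
properties persist, and now $\overline{hH}$ contains $G_1J$. Hence
$\overline{hH}=G_1$, and so $\overline{hG_1}=G_1$.

The map $V=h|_{G_1}$ belongs to $\cll(G_1,H)$, its adjoint being $h$, and $V/J$
is an isometry. So $d=|1-V^*V|^{1/2}$ is an adjointable map from $G_1$ into
$G_1J$. By the stabilisation theorem, there is an isometry
$j\in\cll(G_1J,H)$ with range in $(Q-Q')H$. Put $V_1=V+jd$. The two terms have
orthogonal ranges, so
\[
V_1^*V_1=V^*V+|1-V^*V|\geq1.
\]
Hence $V_1G_1$ is complemented in $H$. It is orthogonal to $Q'H$, so
$L=V_1G_1\oplus Q'H$ is a complemented submodule of $H$ contained in $G$, and
$L/J=G(R_0)$.

The closure of $\rho L$ contains $\rho QH$, by lemma~\ref{room}. It therefore
contains $\rho VG_1$, hence $\rho G_1$, and so equals $E$. Thus $L$ is the graph
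of a closed densely defined restriction $R$ of $T$. Since $T^*\seq R^*$ and $L$
is complemented, $R$ is regular. Finally, $Q'H\seq L$ gives $J\seq I(R)$.\qed

These propositions combine into our first criterion.

\begin{thm}\label{main}
A semiregular operator $S$ has a regular extension if and only if $S^*/I(S^*)$
is regular. In that case, $S^{**}$ is the only regular extension if $I(S^*)=0$,
and there is an infinite strictly increasing chain of them if $I(S^*)\neq0$.
\end{thm}
\prf Put $T=S^*$ and $J=I(T)$. The equivalence and the uniqueness follow from
propositions~\ref{nec} and~\ref{lift}. Suppose $J\neq0$, and let $R\seq T$ be
regular with $J\seq I(R)$. Apply lemma~\ref{room} to $R$. Then
$G(R)\ominus(Q-Q')H$ is the graph of a proper regular restriction $R'$ of $R$,
again with $J\seq I(R')$. Iterate, and take adjoints.\qed

\begin{thm}\label{fibre}
Let $\cla$ be tame, let $S:E\to F$ be semiregular, and let $\Sigma$ be the
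closure in $\hta$ of $\{\pi:S_\pi\mbox{ is bounded}\}$. Then $S$ has a regular
extension if and only if there is a $z\in\cll(E,F)$ such that $z_\pi$ is the
$z$-transform of $S^\sharp_\pi$ for every $\pi\in\Sigma$.
\end{thm}
\prf By proposition~\ref{hull}, $\Sigma$ is the spectrum of $\cla/I$, where
$I=I(S^*)$. A regular extension $R$ has $R^*/I=S^*/I$, so
$R_\pi=S^\sharp_\pi$ on $\Sigma$, and its $z$-transform will do. Conversely,
given $z$, substitute $z^*/I$ in (\ref{proj}). The fibres of the resulting
operator are the projections onto $G(S^*)_\pi$, $\pi\in\Sigma$. So it is a
projection, and its range is $G(S^*)/I$ by theorem~\ref{sw}. Hence $S^*/I$ is
regular.\qed

\begin{crlre}\label{closed}
If $\cla$ is tame and $\{\pi:S_\pi\mbox{ is bounded}\}$ is closed, then $S$ has
a regular extension. This applies, in particular, if all fibres are unbounded.
\end{crlre}
\prf If $S_\pi$ is bounded, then $(S^*)_\pi=(S_\pi)^*$, so the fibre of
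$G(S^*)\oplus G(S^*)^\perp$ at $\pi$ is the whole space. By theorem~\ref{sw},
$G(S^*)/I(S^*)$ is complemented.\qed

Tameness cannot be omitted from the last two results. The obstruction is of
the kind discovered by Dixmier \& Douady (\cite{dd}); we detect it by Euler
classes, as in \cite{ro}.

\begin{xmpl}
Let $X$ be a countably infinite product of $2$-spheres. There is a semiregular
operator over $C(X)$ with all fibres unbounded and no regular extension.
\end{xmpl}
\prf Let $L_i$ be the Hopf bundle of the $i$-th factor, pulled back to $X$.
On the direct sum of the section modules of the $L_i$, let $\Lambda$ be the
regular selfadjoint operator that multiplies the $i$-th summand by the
integer $i$. Put $S=S_0\oplus\Lambda$, with $S_0$ as in section~\ref{s2}. All
fibres of $S$ are unbounded. By proposition~\ref{s0}, $S_0^*$ is not regular,
and so neither is $S^*$. It is enough to show that $I(S^*)=0$.

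Suppose $y_k\to0$ and $\ip{S^*y_k}{S^*y_k}\to f\neq0$. By fixing the first $n$
coordinates suitably, for some $n$, we get a closed set $Z\not\ni x_0$ on
which $f$ is bounded away from zero. On $Z$, the fibres of $S_0^*$ and of the
first $n$ summands of $\Lambda$ are uniformly bounded. So for large $k$, the
component of $S^*y_k$ in $\bigoplus_{i>n}L_i$ vanishes nowhere on $Z$.
Truncating it, we get a nowhere vanishing section of
$L_{n+1}\oplus\cdots\oplus L_m$ over $Z$, and hence over $(S^2)^{m-n}$. But the
Euler class of this bundle is the product of the generators of the second
cohomology of the factors, which is nonzero.\qed

\begin{rmrk}\label{nonsep}{\rm
Theorem~\ref{main} fails for nonseparable modules. Over $C[0,1]$, with
$\tau(x)=x$, let $S$ be the direct sum of the constant operator $s_1$ and
uncountably many copies of $S_0$. Then $I(S^*)=C[0,1]$. Suppose $R$ is a regular
extension. As $S_{1/n}$ is bounded off a separable summand, each space
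$G(R_{1/n})\ominus G(S_{1/n})$ is separable. So on some copy of $S_0$, the graph
projection of $R_{1/n}$ agrees with that of $B(1/n)$ for every $n$. We have
seen that these do not converge.}
\end{rmrk}

\section{Extensions of symmetric operators}\label{s5}
From now on, $S$ is a densely defined symmetric operator on $E$, and
$H=E\oplus E$. Let $\sigma=1\oplus(-1)$. An operator is {\em even} or {\em odd}
according as it commutes or anticommutes with $\sigma$.

\begin{dfn}
Let $\Gamma$ be a closed submodule of $H$. We call $\Gamma$ {\em coisotropic}
if $\sigma(\Gamma_\pi)^\perp\seq\Gamma_\pi$ for all $\pi\in\hta$. An odd
selfadjoint contraction $w\in\cll(H)$ is {\em admissible} for $\Gamma$ if
$(1+w)H\seq\Gamma$.
\end{dfn}

Thus $w=\left(\begin{smallmatrix}0&c^*\\c&0\end{smallmatrix}\right)$, where
$\|c\|\leq1$ and $(x,cx),(c^*x,x)\in\Gamma$ for all $x\in E$. Write
$N=\Gamma\cap\sigma\Gamma=N_+\oplus N_-$, with $N_\pm\seq E$. If $w$ is
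admissible, then $(1-w)H\seq\sigma\Gamma$, and therefore
\begin{equation}\label{defect}
(1-w)\Gamma\seq N,\quad(1+w)\sigma\Gamma\seq N,\quad
wN\seq N,\quad(1-w^2)H\seq N.
\end{equation}
Since $(1-w)+(1+w)=2$, the first two inclusions show that, whenever an
admissible $w$ exists, the formation of $N$ commutes with passing to fibres,
ideals and quotients. We also note that if $b\in\cll(H)$ is odd and
selfadjoint with $(1+b)H\seq\Gamma$, then $f(b)$ is admissible for every odd
continuous $f:\mathbb R\to[-1,1]$ with $f(1)=1$. This is because $1+f$
vanishes at $-1$.

\begin{lmma}\label{adm}
$\Gamma$ is coisotropic if and only if it has an admissible operator.
\end{lmma}
\prf If $\Gamma$ is coisotropic, apply lemma~\ref{ury} to $\Gamma$ and
$\sigma\Gamma$, and put $w=h-\sigma h\sigma$. Then
$1+w=h+\sigma(1-h)\sigma$ has range in $\Gamma$. Conversely, if $w$ is
admissible, then $w_\pi$ equals $-1$ on $(\Gamma_\pi)^\perp$ and $1$ on
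$\sigma(\Gamma_\pi)^\perp$. So these spaces are orthogonal.\qed

The link with $S$ is the Cayley transform
$\kappa(x,y)=2^{-1/2}(y+ix,y-ix)$. This is a unitary on $H$, and
$\ip{\kappa(x,y)}{\sigma\kappa(x',y')}=i\ip y{x'}-i\ip x{y'}$. Hence
\begin{equation}\label{cayley}
\kappa G(T^*)=\sigma(\kappa G(T))^\perp
\end{equation}
for densely defined $T$, both on $E$ and on its fibres.

\begin{lmma}\label{dict}
Let $\Gamma=\kappa G(S^*)$, so that $N_\pm=\ker(S^*\mp i)$.\\
{\rm1.} $\Gamma$ is coisotropic if and only if every $S^\sharp_\pi$ is
symmetric. The deficiency indices of $S^\sharp_\pi$ are then
$\dim(N_\pm)_\pi$.\\
{\rm2.} The formula $\kappa G(R)=(1+w)H$ gives a bijection between regular
selfadjoint extensions $R$ of $S$ and admissible unitaries $w$.
\end{lmma}
\prf By (\ref{cayley}), $\kappa G(S^\sharp_\pi)=\sigma(\Gamma_\pi)^\perp$, and
the adjoint of $S^\sharp_\pi$ corresponds to $\Gamma_\pi$. Part~1 follows, since
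$N_\pi=\Gamma_\pi\cap\sigma\Gamma_\pi$ in the coisotropic case. For part~2,
admissible unitaries correspond to complemented submodules $L\seq\Gamma$ with
$L=\sigma L^\perp$. Such an $L$ contains $\sigma\Gamma^\perp$, and hence
$\kappa G(S)$. So $L=\kappa G(R)$ with $S\seq R\seq S^*$, and $R$ is selfadjoint
and regular. The converse is immediate from (\ref{cayley}).\qed

We now turn contractions into unitaries. The device is the classical
Julia--Halmos dilation, carried out inside the modules $N_\pm$. Fix a strictly
positive $\rho\in\clk(E)$.

\begin{ppsn}\label{dilate}
Let $\Gamma$ be coisotropic, and let $J$ be an ideal contained in
$I(N_+,\rho)\cap I(N_-,\rho)$. Every admissible unitary $w_0$ for $\Gamma/J$
lifts to an admissible unitary for $\Gamma$.
\end{ppsn}
\prf Let $L_0$ be the range of $1+w_0$, and
$\Gamma_0=\{\gamma\in\Gamma:\gamma/J\in L_0\}$. The fibre of $\Gamma_0$ is
$\Gamma_\pi$ if $\pi(J)\neq0$, and $(L_0)_\pi$ otherwise. So $\Gamma_0$ is
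coisotropic and has an admissible operator $w$. This is admissible for
$\Gamma$, and comparing the graphs of the lower left corners shows that
$w/J=w_0$.

By proposition~\ref{embed}, there are projections $Q_\pm\in\cll(E)$ with
$\ell^2(J)\cong Q_\pm E\seq N_\pm$. Let $Q=Q_+\oplus Q_-$. By (\ref{defect}),
$w-(1-Q)w(1-Q)$ has range in $N$, and it vanishes modulo $J$. So we may
replace $w$ by $(1-Q)w(1-Q)$. Its lower left corner is then a contraction
$c:E_+\to E_-$, extended by zero, where $E_\pm=(1-Q_\pm)E$.

The operators $d_+=(1-c^*c)^{1/2}$ on $E_+$ and $d_-=(1-cc^*)^{1/2}$ on $E_-$
vanish modulo $J$. Hence
\[
\begin{pmatrix}c&d_-\\d_+&-c^*\end{pmatrix}\oplus1:\
E_+\oplus E_-J\oplus\ell^2(J)\longrightarrow E_-\oplus E_+J\oplus\ell^2(J)
\]
is a well defined unitary. Identify $E_\mp J\oplus\ell^2(J)$ with $Q_\pm E$ by
the stabilisation theorem. We obtain a unitary $u\in\cll(E)$ with $u/J=c/J$.
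The range of $u-c$ lies in $d_-E_-+Q_-E$, which is contained in $N_-$ by
(\ref{defect}). So $(x,ux)\in\Gamma$ for all $x$, and
$\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$ is the required
lift.\qed

On a Hilbert space, every symmetric operator has a selfadjoint extension in a
larger space, by a theorem of Naimark. For modules the answer is as follows.

\begin{thm}\label{naimark}
A symmetric operator $S$ on $E$ has a regular selfadjoint extension on
$E\oplus E'$, for some Hilbert module $E'$, if and only if $S^\sharp_\pi$ is
symmetric for every $\pi\in\hta$. One can always take $E'=\ell^2(\cla)$.
\end{thm}
\prf Let $R$ be such an extension. The projection onto $E\oplus E$ maps $G(R)$
into $G(S^*)$. So the compression to $E\oplus E$ of the unitary associated with
$R$ is admissible for $\kappa G(S^*)$. Now use lemmas~\ref{adm}
and~\ref{dict}.

Conversely, let $t$ be a closed symmetric operator on $\ell^2$ with deficiency
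indices $(\infty,\infty)$, and let $S'$ be the regular symmetric operator
$t\otimes1$ on $\ell^2(\cla)$. The submodule $\Gamma$ belonging to $S\oplus S'$
is coisotropic. If $e_n$ is an orthonormal sequence in $\ker(t^*\mp i)$ and
$a\in\cla$, then $e_n\otimes a$ is a null sequence in $N_\pm$. So
$I(N_\pm,\rho)=\cla$. Apply proposition~\ref{dilate} with $J=\cla$.\qed

\begin{crlre}
Let $\cla$ be liminal and tame. If each $S^\sharp_\pi$ is symmetric with
deficiency indices $(0,0)$ or $(\infty,\infty)$, then $S$ has a regular
selfadjoint extension on $E$.
\end{crlre}
\prf Each $\rho_\pi$ is compact and injective, so it is bounded below on exactly
the finite dimensional subspaces. By proposition~\ref{hull}, both ideals
$I(N_\pm,\rho)$ equal $J=\bigcap\{\ker\pi:N_\pi=0\}$. Since $N/J=0$, any
admissible operator is unitary modulo $J$, by (\ref{defect}). Apply
proposition~\ref{dilate}.\qed

\section{Liminal $C^*$-algebras}\label{s6}
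We now allow arbitrary equal deficiency indices. Until theorem~\ref{vn},
$\cla$ is liminal, $\Gamma$ is coisotropic, and
$\dim(N_+)_\pi=\dim(N_-)_\pi$ for all $\pi$. Note that $k_\pi$ is a compact
operator for $k\in\clk(H)$. We shall construct an admissible unitary by working
up through the ideals of $\cla$, and we begin with a single fibre.

\begin{lmma}\label{one}
Fix $\pi$, and consider operators admissible for $\Gamma_\pi$.\\
{\rm1.} Given an admissible $v$, finitely many compact operators $l$ with
values in $H_\pi$, and $\eta>0$, there is an admissible unitary $u$ with
$\|(u-v)l\|\leq\|(1-v^2)^{1/2}l\|+\eta$ for each $l$.\\
{\rm2.} Any two admissible unitaries $u_0,u_1$ are joined by a strongly
continuous path $u_t$ of admissible unitaries with
$(u_t-u_0)^2\leq(u_1-u_0)^2$.
\end{lmma}
\prf On $H_\pi=(\Gamma_\pi)^\perp\oplus\sigma(\Gamma_\pi)^\perp\oplus N_\pi$,
the admissible operators are exactly
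$(-1)\oplus1\oplus\left(\begin{smallmatrix}0&c^*\\c&0\end{smallmatrix}\right)$,
with $c:(N_+)_\pi\to(N_-)_\pi$ a contraction.

1. If $N_\pi$ is finite dimensional, take a unitary polar factor of $c$. Then
$(u-v)^2=(1-|v|)^2\leq1-v^2$. Otherwise $c$ is a weak limit of unitaries. For
the corresponding $u_n$, we have $(u_n-v)^2\to1-v^2$ weakly, and so
$l^*(u_n-v)^2l\to l^*(1-v^2)l$ in norm.

2. Put $c_t=c_0(c_0^*c_1)^t$, using the principal branch. The inequality
follows from $|e^{it\theta}-1|\leq|e^{i\theta}-1|$, valid for
$0\leq t\leq1$ and a principal argument $\theta$.\qed

For ideals $J\seq J_1$, let $H'=HJ_1/HJ$. Primes will denote the operators
induced on $H'$, and $\Gamma',N'$ will be the images of $\Gamma J_1,NJ_1$.

\begin{lmma}\label{patch}
Let $w$ be admissible for $\Gamma$, let $k\in\clk(H)$ satisfy $wk=k$, and let
$u$ be an admissible unitary for $\Gamma'$. There are admissible
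$v_n\in w+\clk(HJ_1)$ such that $v_n'\to u$ strongly and
\[
\limsup_n\|(v_n-1)k\|\leq\|(u-1)k'\|.
\]
\end{lmma}
\prf The operator $m=u-w'$ is odd and selfadjoint, with range in
$\Gamma'\cap\sigma\Gamma'=N'$. Take an even approximate identity $e_n$ of
$\clk(H')$ that asymptotically commutes with $m$, and put
$m_n=m^{1/3}e_nm^{1/3}e_nm^{1/3}$. These are odd selfadjoint elements of
$\clk(N')$, and $\|m_n-e_n^2m\|\to0$. So $m_n\to m$ strongly, and
$\limsup\|m_nk'\|\leq\|mk'\|=\|(u-1)k'\|$.

Lift $m_n$ to an odd selfadjoint $b\in\clk(NJ_1)$. Let $e$ run through an even
quasicentral approximate identity of the ideal $\clk(NJ)$ of $\clk(NJ_1)$.
Then $(1-e)b(1-e)$ is also a lift. As $bkk^*b\in\clk(NJ_1)$,
\[
\limsup_e\|(1-e)b(1-e)k\|\leq\lim_e\|(1-e)bk\|=\|m_nk'\|.
\]
So there is an odd selfadjoint lift $b_n\in\clk(NJ_1)$ with
$\|b_nk\|\leq\|m_nk'\|+1/n$.

Let $f(t)=\max(-1,\min(1,t))$ and $v_n=f(w+b_n)$. Then $v_n$ is admissible,
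$v_n-w\in\clk(HJ_1)$, and $v_n'=f(w'+m_n)\to u$ strongly. Since
$|f(t)-1|\leq|t-1|$, we have
$\|(v_n-1)k\|\leq\|(w+b_n-1)k\|=\|b_nk\|$.\qed

We need the following case of Michael's selection theorem (\cite{mi},
theorem~1.2). Let $U$ be paracompact with $\dim U\leq1$, and let $\Psi$ be a
lower semicontinuous map from $U$ to the nonempty closed path connected subsets
of a completely metrisable space. Suppose its values are {\em equi-$LC^0$}:
every neighbourhood $V$ of a point of their union contains a neighbourhood
$V'$ of that point such that, for all $\pi$, any two points of
$\Psi(\pi)\cap V'$ are joined by a path in $\Psi(\pi)\cap V$. Then $\Psi$ has a
continuous selection.

\begin{ppsn}\label{select}
Suppose $J_1/J$ is generated as an ideal by an abelian hereditary subalgebra
$C_0(U)$ with $\dim U\leq1$. Let $w$ be admissible, $k\in\clk(H)$, $wk=k$, and
$r>0$. There is an admissible unitary $u$ for $\Gamma'$ with
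$\|(u-1)k'\|\leq r$.
\end{ppsn}
\prf By Morita equivalence and stabilisation, we can realise the $H_\pi$,
$\pi\in U$, as the ranges of a strongly continuous family of projections
$p_\pi$ on one separable Hilbert space $\clh$. Then $\cll(H')$ consists of the
bounded $*$-strongly continuous families $a_\pi=p_\pi a_\pi p_\pi$, and
elements of $\clk(H')$ are norm continuous. The family $k_\pi$ need not be
norm continuous, which is the reason for the second coordinate below.

Fix an injective positive compact operator $h$ on $\clh$. Let $Y$ be the set of
pairs $(a,b)$, with $a$ a selfadjoint contraction on $\clh$ and $b$ a compact
operator of norm less than $r$. Give it the metric
$\|(a-\tilde a)h\|+\|b-\tilde b\|$. Being open in a complete metric space, $Y$
is completely metrisable. Put
\[
\Psi(\pi)=Y\cap\{(u,(u-w_\pi)k_\pi):u\mbox{ an admissible unitary for }
\Gamma_\pi\},
\]
where operators on $H_\pi$ are extended by zero. This set is closed in $Y$.
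The path in lemma~\ref{one}(2) is continuous for our metric, and its distance
from its initial point never exceeds that of its end point. So the sets
$\Psi(\pi)$ are equi-$LC^0$.

Since $(1-w^2)k=0$, lemma~\ref{one}(1) gives, for any $\eta>0$, an admissible
unitary $u_0$ with $\|(u_0-w_\pi)k_\pi\|\leq\eta$. So $\Psi(\pi)$ is nonempty.
Along the path from $u_0$ to another admissible unitary $u_1$,
\[
\|(u_t-w_\pi)k_\pi\|\leq\|(u_1-w_\pi)k_\pi\|+2\eta.
\]
Any two points of $\Psi(\pi)$ can thus be joined within $\Psi(\pi)$ through such
a $u_0$, with $\eta$ small enough.

For lower semicontinuity, take $y_0\in\Psi(\pi_0)$ with first coordinate $u_0$,
and let $\eta>0$. Apply lemma~\ref{patch} to the ideals
$J_1\cap\ker\pi_0\seq J_1$, whose quotient is the algebra of compact operators
on $\clh_{\pi_0}$. We get an admissible $v\in w+\clk(HJ_1)$ such that, at
$\pi=\pi_0$, the pair $(v_\pi,(v_\pi-w_\pi)k_\pi)$ is at distance less than
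$\eta$ from $y_0$, and
\[
\|h(p_\pi-v_\pi^2)h\|<\eta^2,\qquad\|k_\pi^*(p_\pi-v_\pi^2)k_\pi\|<\eta^2.
\]
These three conditions persist near $\pi_0$, because $h$ is compact and both
$(v-w)k$ and $k^*(1-v^2)k=k^*(w^2-v^2)k$ belong to $\clk(HJ_1)$. For such $\pi$,
lemma~\ref{one}(1) gives an admissible unitary $u$ with
$\|(u-v_\pi)h\|<\eta$ and $\|(u-v_\pi)k_\pi\|<\eta$. The corresponding pair is
within $3\eta$ of $y_0$, and lies in $\Psi(\pi)$ if $\eta$ is small.

Michael's theorem now provides a continuous selection. Its first coordinate
is a strongly continuous family, defining an odd selfadjoint unitary
$u\in\cll(H')$. It is admissible by theorem~\ref{sw}, and
$\|(u-1)k'\|=\|(u-w')k'\|\leq r$.\qed

Call an ideal $J$ {\em good} if it has the following property. Whenever $w$ is
admissible, $k\in\clk(H)$, $wk=k$, $l\in\clk(HJ)$ and $\eps>0$, there is an
admissible $v$ with
\[
\|(v-1)k\|<\eps,\qquad\|(1-v^2)l\|<\eps.
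\]

\begin{lmma}\label{good}
Let $J$ be good, $w$ admissible, $l\in\clk(HJ)$ and $\eps>0$. Given finitely
many $k\in\clk(H)$, there is an admissible $v$ with $\|(1-v^2)l\|<\eps$ such
that, for each of these $k$,
\[
\|(v-w)k\|\leq3\|(1-w^2)k\|+\eps,\qquad
\|(1-v^2)k\|\leq2\|(1-w^2)k\|+\eps.
\]
\end{lmma}
\prf Let $f(t)=\max(-1,\min(1,2t))$, $g(t)=\max(2t-1,0)$ and
$k_\pm=g(\pm w)k$. On $[-1,1]$ we have $|1-g(t)-g(-t)|\leq2(1-t^2)$ and
$|t-g(t)+g(-t)|\leq1-t^2$. Therefore
\begin{equation}\label{split}
\|k-k_+-k_-\|\leq2\|(1-w^2)k\|,\qquad\|wk-k_++k_-\|\leq\|(1-w^2)k\|.
\end{equation}
The admissible operator $f(w)$ fixes each $k_+$ and each $\sigma k_-$. So it
fixes $k_0=\bigl(\sum_k(k_+k_+^*+\sigma k_-k_-^*\sigma)\bigr)^{1/2}$. Apply the
definition to $f(w)$, $k_0$, $l$ and $\eps/4$. The resulting $v$ satisfies
$\|(v\mp1)k_\pm\|<\eps/4$. Together with (\ref{split}), this gives both
estimates.\qed

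We can now prove the analogue of von Neumann's theorem.

\begin{thm}\label{vn}
Let $\cla$ be liminal, of topological dimension at most one. A symmetric
operator $S$ on a Hilbert $\cla$-module $E$ has a regular selfadjoint extension
on $E$ if and only if, for every $\pi\in\hta$, the operator $S^\sharp_\pi$ is
symmetric and has equal deficiency indices.
\end{thm}
\prf If $R$ is such an extension, then $R_\pi$ is a selfadjoint extension of
$S^\sharp_\pi$. So the condition is necessary. Conversely, assume it. By
lemma~\ref{dict}, $\Gamma=\kappa G(S^*)$ satisfies the assumptions of this
section, and we have to find an admissible unitary.

We first show that $\cla$ is good. The zero ideal is good, and so is the closure
of the union of a chain of good ideals. Let $J$ be a maximal good ideal, and
suppose $J\neq\cla$. Choose a nonzero abelian hereditary subalgebra $C_0(U)$ of
$\cla/J$, and let $J_1/J$ be the ideal it generates. As $U$ is a countable union
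of compact sets of dimension at most one, $\dim U\leq1$. We claim that $J_1$ is
good.

Let $w$ be admissible, $k\in\clk(H)$, $wk=k$, $l\in\clk(HJ_1)$ and $r>0$.
Proposition~\ref{select} and lemma~\ref{patch} give an admissible $w_1$ with
$\|(w_1-1)k\|<2r$ and $\|(1-w_1'^2)l'\|<r$. Hence $\|(1-w_1^2)k\|<4r$, and
$\|(1-w_1^2)l(1-e)\|<r$ for some $e\in\clk(HJ)$. Apply lemma~\ref{good} to
$w_1$, with $le$ in place of $l$, the finite set $\{k,l(1-e)\}$, and $\eps=r$.
We obtain an admissible $v$ with
\[
\|(v-1)k\|<15r,\qquad\|(1-v^2)l\|<4r.
\]
So $J_1$ is good, contrary to maximality. Thus $\cla$ is good.

Let $k\in\clk(H)$ be a strictly positive contraction, and let $w_0$ be
admissible (lemma~\ref{adm}). Repeated use of lemma~\ref{good}, with $l=k$,
produces admissible $w_n$ with
\[
\|(1-w_n^2)k\|\leq2^{-n},\qquad\|(w_{n+1}-w_n)k\|\leq4\cdot2^{-n}.
\]
Since $kH$ is dense, the $w_n$ converge strongly to an admissible unitary.\qed

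One cannot use $S_\pi$ in place of $S^\sharp_\pi$. For $X=[0,1]$, all fibres
of the operator $S_0$ of section~\ref{s2} are symmetric with equal deficiency
indices. We finish by showing that both hypotheses on $\cla$ are needed.

\begin{ppsn}
Let $X$ be compact and metrisable. The conclusion of theorem~\ref{vn} holds for
all symmetric operators over $C(X)$ if and only if $\dim X\leq1$.
\end{ppsn}
\prf Suppose $\dim X\geq2$. Then there are a closed set $Z\seq X$ and a
continuous $\gamma:Z\to\mathbb T$ with no continuous extension $X\to\mathbb T$
(\cite{hw}, theorem~VI\,4). Since $\gamma$ extends to a neighbourhood, we may
assume that $Z$ is the closure of an open set $O$. Extend $\gamma$ to a complex
valued continuous function on $X$. Give $D(s^*)$ its graph norm, and define $S$
on $C(X,L_2(0,1))$ by $(Sf)_x=if_x'$, with domain
\[
\{f\in C(X,D(s^*)):f_x(1)=\gamma(x)f_x(0)\mbox{ for all }x,\
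f_x(0)=0\mbox{ for }x\notin O\}.
\]
This operator is symmetric. Testing against constant sections in $D(s)$ shows
that $D(S^*)\seq C(X,D(s^*))$. Integration by parts then gives
\[
D(S^*)=\{f\in C(X,D(s^*)):f_x(1)=\gamma(x)f_x(0)\mbox{ for }x\in Z\}.
\]
This contains the section $f_x(t)=1-t+t\gamma(x)$. So $S^\sharp_x$ is
$s_{\gamma(x)}$ for $x\in Z$, and $s$ otherwise. Its deficiency indices are
$(0,0)$ or $(1,1)$.

A regular selfadjoint extension would have fibres $s_{\omega(x)}$, with
$\omega=\gamma$ on $Z$. The map taking $\omega\in\mathbb T$ to the graph
projection of $s_\omega$ is strongly continuous and injective, hence a
homeomorphism onto its image. So $x\mapsto\omega(x)$ would be continuous, which
is impossible.\qed

\begin{xmpl}
Theorem~\ref{vn} fails for the unitisation $\cla$ of the compact operators on
$\ell^2$, which is postliminal and has topological dimension zero.
\end{xmpl}
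\prf Let $p$ be a rank one projection, $M_+=\cla$ and $M_-=\cla\oplus p\cla$.
Let $t_+$ and $t_-$ be closed symmetric Hilbert space operators with deficiency
indices $(1,0)$ and $(0,1)$. The regular symmetric operator
$S=(t_+\otimes1_{M_+})\oplus(t_-\otimes1_{M_-})$ has $N_\pm\cong M_\pm$. The
deficiency indices of $S^\sharp_\pi=S_\pi$ are $(1,1)$ at the character of
$\cla$, and $(\infty,\infty)$ at the identity representation. By
(\ref{defect}), an admissible unitary would give $M_+\cong M_-$. But
$[p]\neq0$ in $K_0(\cla)$.\qed

\end{document}
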